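\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Well-balanced designs and optimal data placements for any replication number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $b$ files are stored on $v$ servers, each file on $k$ of them. Such a data placement is a well-balanced design if, for every $j$, the numbers of files shared by $j$ servers differ by at most one. A well-balanced design is optimal: it minimizes the variance of the number of available files for every failure probability. The existence problem for these designs contains that for Steiner systems, and its solution was known for $k\le3$. This article treats every $k$ and all sufficiently large $v$. Divisibility excludes two families of intervals of values of $b$. We show that there is no other obstruction, and we determine the long intervals exactly and the short ones up to a constant factor. Existence is thereby decided for all but a proportion $O(v^{-2})$ of the values of $b$, and optimal placements exist for all but a proportion $O(v^{-1})$. Moreover, for every $b$ some placement has variance within a factor $1+O(v^{-1})$ of the minimum for all failure probabilities at once.

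\medskip\noindent{\bf Keywords}: data placement, optimal, well-balanced design, Steiner system, hypergraph decomposition, divisibility
\end{abstract}

\section{Introduction}

A distributed storage system protects its files against server failures by keeping several copies of each. The choice of servers for these copies affects how predictably the system behaves, and finding the best choice is a problem in combinatorial design theory \cite{JM,BJMY}.

Let $V$ be a set of $v$ servers. A \emph{data placement} is a multiset $\mathcal F$ of $b$ subsets of $V$ of size $k$, called \emph{blocks}, one for each file. Each server is online independently with probability $\delta<1$, and a file is available if its block contains an online server. The mean of the number $\Lambda$ of available files is the same for all placements, but its variance is not. A placement is \emph{optimal} if it minimizes this variance for every $\delta$. Jean-Marie et al.\ made the following conjecture.

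\begin{conjecture}[\cite{JM}]\label{conj}
An optimal data placement exists for all $v$, $k$ and $b$.
\end{conjecture}

The \emph{degree} of a set $T\subseteq V$ is the number of blocks containing it. Let $S_j$ be the sum of the squared degrees of the $j$-subsets of $V$, and put $x=1/(1-\delta)$. Two files with blocks $B,B'$ are both unavailable with probability $(1-\delta)^{2k}x^{|B\cap B'|}$. Expanding in powers of $x-1$, as in Bermond et al.\ \cite{BJMY}, gives
\begin{equation}\label{var}
\operatorname{Var}\Lambda=(1-\delta)^{2k}\sum_{j=1}^kS_j\,(x-1)^j.
\end{equation}
A placement is \emph{$j$-balanced} if the degrees of the $j$-subsets differ by at most one. It is a \emph{well-balanced design}, or WBD$(v,k;b)$, if it is $j$-balanced for $1\le j\le k$. A $j$-balanced placement minimizes $S_j$, so a WBD is optimal.

Bermond et al.\ \cite{BJMY} solved the existence problem for WBDs when $k=2$, and observed that in general it contains the existence problem for Steiner systems. Wei et al.\ solved the case $k=3$.

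\begin{theorem}[\cite{WGC}]\label{wgc}
For $v\ge3$, a WBD$(v,3;b)$ exists unless one of the following holds for some integer $m$, in which case it does not exist:

(i) $v$ is even, $m$ is odd and $|b-mv(v-1)/6|<v/6$;

(ii) $mv(v-1)/6$ is not an integer and $|b-mv(v-1)/6|<1$.
\end{theorem}

Liu and Zhou \cite{LZ} constructed optimal placements in these exceptional cases, apart from some with $v\equiv4\pmod{24}$ or $v=50,74$. For general $k$, the closest result is due to Keevash \cite[Theorem 1.3]{K2}. If $v$ is large and $v\equiv k\pmod{\operatorname{lcm}(1,\dots,k)}$, then the $k$-subsets of $V$ can be partitioned into Steiner systems $S(k-1,k,v)$, each of these into systems $S(k-2,k,v)$, and so on. Listing the blocks in this nested order gives a WBD for every $b$. In that congruence class, however, there are no divisibility obstructions at all.

This article treats all $k\ge3$ and all large $v$. The average degree of a $t$-subset is
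\[
\lambda_t=b\binom kt\Big/\binom vt .
\]
For $j\le k$ and an integer $m$, put
\[
\mu_t=\mu_t(j,m)=m\binom{v-t}{j-t}\Big/\binom{k-t}{j-t}\qquad(0\le t\le j).
\]
These would be the degrees in a $j$-$(v,k,m)$ design. We consider two conditions on $b$, in which $j$ ranges over $2,\dots,k-1$ and $m$ over the integers.

\medskip
(C1) For some $j,m$, the number $\mu_{j-1}$ is not an integer and $\lfloor\mu_{j-1}\rfloor<\lambda_{j-1}<\lceil\mu_{j-1}\rceil$.

\smallskip
(C2) For some $j,m$, the number $\mu_{j-1}$ is an integer, some $\mu_t$ is not, and $|\lambda_{j-2}-\mu_{j-2}|<c$. We call $c$ the \emph{width}.
\medskip

Our main result, Theorem \ref{main}, says that no WBD exists under (C1) or under (C2) with width $1$, and that for large $v$ a WBD exists whenever $b$ satisfies neither (C1) nor (C2) with width $C=C(k)$. For $j=2$ width $1$ is enough, so the case $k=3$ is Theorem \ref{wgc} for large $v$. Theorem \ref{optimal} gives the consequences for Conjecture \ref{conj}.

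Our external tools are two theorems of Glock, K\"uhn, Lo and Osthus \cite{GKLO}, from their extension of Keevash's existence theorem for designs \cite{K1}. Random greedy covering and the repeated removal of clique decompositions, which we use in Section 3, are standard techniques from those papers. The idea of first building a suitable remainder and then decomposing the rest has been used for packings of pairs \cite{CCLW} and triples \cite{JPF}. Here the remainders at all levels have to be compatible with each other.

The article is organized as follows. Section 2 introduces degree profiles and proves the nonexistence results. Section 3 constructs set systems with prescribed degrees. Section 4 builds the sparse hypergraphs that correct divisibility just outside the intervals of (C2). Section 5 constructs the WBDs, and Section 6 constructs nearly well-balanced designs for every $b$. Section 7 collects the main results.

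Throughout, $k\ge3$ is fixed and $v>k$. Unless stated otherwise, constants and the meaning of ``large'' depend only on $k$.

\section{Combinatorial descriptions}

In this section we describe a placement by its degrees at each level, and show that (C1) and (C2) are obstructions.

Functions on the $r$-subsets of $V$ are always integer-valued. We identify an $r$-graph (a set of $r$-subsets) with its indicator function, and an integer with the constant function. Thus $1$ is the complete $r$-graph. For a function $g$ on $r$-sets and a $t$-set $T$, put
\[
\partial_tg(T)=\sum_{S\supseteq T}g(S),\qquad \partial g=\partial_{r-1}g,\qquad \Delta(g)=\max\partial g .
\]
For $t\le s\le r$ we have $\partial_t\partial_sg=\binom{r-t}{s-t}\partial_tg$. We call $g$ \emph{$f$-divisible} if $\binom{f-t}{r-t}$ divides every value of $\partial_tg$ for $0\le t\le r$. The $f$-divisible functions form a group, which contains $\partial_rF$ for every function $F$ on $f$-sets.

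A \emph{profile of height $j$} is a $k$-divisible function $\varphi$ on $j$-sets. Negative values are allowed. Its \emph{levels} are the functions
\[
\varphi_t=\partial_t\varphi\Big/\binom{k-t}{j-t}\qquad(0\le t\le j),
\]
and its \emph{size} is the integer $b=\varphi_0$. Each $\varphi_t$ is a profile with the same lower levels, its average is $\lambda_t$, and $\partial\varphi_t=(k-t+1)\varphi_{t-1}$. A placement is a nonnegative profile of height $k$, and its levels are its degree functions. The constant $m$ on $j$-sets is a profile exactly when all the $\mu_t$ are integers, and these are then its levels. We shall often use
\begin{equation}\label{diff}
\lambda_t-\mu_t=(b-\mu_0)\binom kt\Big/\binom vt .
\end{equation}

A level $\varphi_t$ is \emph{balanced} if its values differ by at most one, so that they lie in $\{\lfloor\lambda_t\rfloor,\lceil\lambda_t\rceil\}$. A profile is \emph{well-balanced} if all its levels are balanced. Its \emph{excess graph} is then the $j$-graph $\varphi-\lfloor\lambda_j\rfloor$. A well-balanced profile of height $k$ and size $b\ge0$ is nonnegative, so it is a WBD$(v,k;b)$. We allow $b<0$ because negation preserves well-balanced profiles, and $(b,m)\mapsto(-b,-m)$ preserves (C1) and (C2).

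Whenever a level $j$ is under discussion, we write $q=k-j+1$. Thus
\[
q\lambda_{j-1}=(v-j+1)\lambda_j,\qquad q\mu_{j-1}=(v-j+1)m.
\]

\begin{lemma}\label{lift}
Let $\psi$ be a profile of height $j-1$, let $m$ be an integer and put $g=q\psi-m(v-j+1)$. Then $g$ is $j$-divisible. If $D$ is a function on $j$-sets with $\partial D=g$, then $m+D$ is a profile whose level $j-1$ is $\psi$.
\end{lemma}

\begin{proof}
For $t<j$ we have $\partial_t(q\psi)=(j-t)\binom{k-t}{j-t}\psi_t$, so $q\psi$ is $j$-divisible. So is $m(v-j+1)=\partial m$. If $\partial(m+D)=q\psi$, the same identity gives $\partial_t(m+D)=\binom{k-t}{j-t}\psi_t$.
\end{proof}

\begin{theorem}\label{nec}
If $b$ satisfies (C1), or (C2) with width $1$, then there is no WBD$(v,k;b)$.
\end{theorem}

\begin{proof}
Let $j,m$ be as in the condition, and suppose that $\varphi$ is a well-balanced profile of height $j$ and size $b$.

Under (C1), the level $\varphi_{j-1}$ takes both values $\lfloor\mu_{j-1}\rfloor$ and $\lceil\mu_{j-1}\rceil$. So $\partial(\varphi-m)=q(\varphi_{j-1}-\mu_{j-1})$ takes both signs, and hence so does $\varphi-m$. This contradicts balance.

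Under (C2), we may assume $b\ge\mu_0$ by negation. By \eqref{diff}, $0\le\lambda_t-\mu_t<1$ for $t=j-2,j-1,j$. Hence $\varphi=m+D$ and $\varphi_{j-1}=\mu_{j-1}+G$ for a $j$-graph $D$ and a $(j-1)$-graph $G$ with $\partial D=qG$. For a $(j-2)$-set $T$, let $L_T$ be the graph with vertices $\{x:T+x\in G\}$ and edges $\{xy:T+x+y\in D\}$. It is $q$-regular, and its order is
\begin{equation}\label{order}
n_T=\partial G(T)=(q+1)\bigl(\varphi_{j-2}(T)-\mu_{j-2}\bigr).
\end{equation}
If $\mu_{j-2}$ is not an integer, choose $T$ with $\varphi_{j-2}(T)\le\lambda_{j-2}$. Then $0<n_T<q+1$, which is impossible for a $q$-regular graph.

So $\mu_{j-2}$ is an integer, and each $L_T$ is empty or a complete graph on $q+1$ vertices. For $S\in G$, define the $k$-set $B(S)=S\cup\{y:S+y\in D\}$. For every $x\in S$ it is the union of $S-x$ and the vertex set of $L_{S-x}$. Thus for $y\in B(S)\setminus S$, the set $S'=S-x+y$ lies in $G$ and has $B(S')=B(S)$. By repeated exchanges, the same holds for every $(j-1)$-subset $S'$ of $B(S)$. It follows that $D$ is the edge-disjoint union of the complete $j$-graphs on the distinct sets $B(S)$. Then $D$ is $k$-divisible, and so is $m=\varphi-D$. Hence all the $\mu_t$ are integers, a contradiction.
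\end{proof}

\section{Set systems with prescribed degrees}

In this section we give conditions under which a divisible function is the degree function of a set system.

Let $f>r\ge1$, let $g$ be a function on $r$-sets and let $R$ be an $(r+1)$-graph. A \emph{realization of $g$ in $R$} is an $f$-graph $F$ with $\partial_rF=g$ and $\partial_{r+1}F\le R$. We omit $R$ when it is complete. Two blocks of a realization share at most $r$ points, so $\partial_tF$ takes values in $\{0,1\}$ for all $t>r$.

Fix an integer $h\ge2^{2f\cdot f!+2f}$. For an $r$-graph $H$ and an $(r-1)$-set $S$, write $H(S)=\{x\notin S:S+x\in H\}$. The pair $(H,R)$ is \emph{$\varepsilon$-typical with densities $p,p'$} if
\[
\Bigl|\bigcap_{S\in\mathcal A}H(S)\cap\bigcap_{T\in\mathcal B}R(T)\Bigr|=\bigl(p^{|\mathcal A|}p'^{\,|\mathcal B|}\pm\varepsilon\bigr)v
\]
for all families $\mathcal A$ of at most $h$ sets of size $r-1$ and $\mathcal B$ of at most $h$ sets of size $r$. The graph $H$ alone is \emph{$\varepsilon$-typical with density $p$} if this holds whenever $\mathcal B=\emptyset$. Adding or deleting a hypergraph with $\Delta\le\beta v$ in one member of the pair increases $\varepsilon$ by at most $h\beta$. In all applications but one we have $f\le k$, and we use the value of $h$ for $f=k$. The remaining application is to complete hypergraphs, which are $o(1)$-typical for any fixed $h$.

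We now state the results needed from \cite{GKLO}. A \emph{complex} $\mathcal G$ is a family of subsets of an $n$-set that is closed under taking subsets. Its \emph{link} at a set $e$ is the complex $\mathcal G(e)=\{Z:Z\cap e=\emptyset,\ Z\cup e\in\mathcal G\}$ on the points outside $e$. We say that $\mathcal G$ is \emph{$(\varepsilon,\xi,f,r)$-full} if the following hold.
\begin{enumerate}
\item[(F1)] For some $d\ge\xi$, every member of size $r$ lies in $(d\pm\varepsilon)n^{f-r}$ members of size $f$.
\item[(F2)] Every member of size $r$ lies in at least $\xi n^f$ members of size $f+r$.
\item[(F3)] Every $r$-set $e$ lies in at least $\xi n^{f-r}$ sets of size $f$ whose $r$-subsets other than $e$ all belong to $\mathcal G$.
\end{enumerate}
The hypothesis of (b) below is a special case of being a \emph{supercomplex} in the sense of \cite{GKLO}.

\begin{theorem}[{\cite[Theorem 1.2 and the main complex decomposition theorem in Section 4]{GKLO}}]\label{gklo}
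Let $f>r\ge1$.

(a) For $0<p\le1$, put $s=2f\cdot f!$, $h_0=2^r\binom{s+r}r$ and $c=0.9p^{h_0}/(s^r4^s)$. There is $K$ such that the following holds for large $n$. Let $H$ be an $r$-graph on $n$ points with $|\bigcap_{S\in\mathcal A}H(S)|=(1\pm c)p^{|\mathcal A|}n$ whenever $|\mathcal A|\le h_0$. Then there is an $f$-graph $F$ with $\partial_rF\le H$ and $\Delta(H-\partial_rF)\le K$.

(b) For $\xi>0$ there is $\varepsilon>0$ such that the following holds for large $n$. Let $\mathcal G$ be a complex on $n$ points whose members of size $r$ form an $f$-divisible $r$-graph $H$. Suppose that $\bigcap_{e\in\mathcal E}\mathcal G(e)$ is $(\varepsilon,\xi,f-i,r-i)$-full whenever $0\le i\le r$ and $\mathcal E$ consists of between $1$ and $2^i$ members of size $i$. Then there is an $f$-graph $F\subseteq\mathcal G$ with $\partial_rF=H$.
\end{theorem}

In the next three lemmas, the constants and the meaning of ``large'' depend on $f$, $h$ and the stated parameters.

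\begin{lemma}\label{one}
For $\xi>0$ there are $\varepsilon>0$ and $K$ such that the following hold for large $v$, whenever $(H,R)$ is $\varepsilon$-typical with densities at least $\xi$.

(a) There is $L\subseteq H$ such that $\Delta(L)\le K$ and $H-L$ is $f$-divisible.

(b) If $H$ is $f$-divisible, then it has a realization in $R$.
\end{lemma}

\begin{proof}
For (a), round the density of $H$ to a sufficiently fine finite subset of $[\xi,1]$ and apply Theorem \ref{gklo}(a).

For (b), let $\mathcal G$ consist of all sets whose $r$-subsets lie in $H$ and whose $(r+1)$-subsets lie in $R$. Take $i$ and $\mathcal E$ as in Theorem \ref{gklo}(b), and put $\mathcal G'=\bigcap_{e\in\mathcal E}\mathcal G(e)$. Let $Z\in\mathcal G'$ with $r-i\le|Z|\le f+r-i$. A new point $x$ satisfies $Z+x\in\mathcal G'$ exactly when $x\in H(S)$ and $x\in R(T)$ for all $(r-1)$-subsets $S$ and $r$-subsets $T$ of the sets $e\cup Z$, $e\in\mathcal E$. The numbers $a,a'$ of these subsets are at most $h$ and depend only on $\mathcal E$ and $|Z|$. So there are $(p^ap'^{\,a'}\pm\varepsilon)v$ choices for $x$, and $p^ap'^{\,a'}\ge\xi^{2h}$.

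Adding points one at a time proves (F1) and (F2) for $\mathcal G'$, with parameters $(O(\varepsilon),\xi^{2hf}/(2\cdot f!),f-i,r-i)$. The same count, started from an arbitrary $(r-i)$-set and using only the conditions $x\in H(S)$, proves (F3). Now apply Theorem \ref{gklo}(b).
\end{proof}

\begin{lemma}\label{greedy}
For $\xi,\beta>0$ there is $\varepsilon>0$ such that the following holds for large $v$. Let $(H,R)$ be $\varepsilon$-typical with densities at least $\xi$, and let $X\ge0$ be a function on $r$-sets with $\Delta(X)\le\varepsilon v$. Then there is $Y\subseteq H$ with $\Delta(Y)\le\beta v$ such that $X+Y$ has a realization in $R$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is small in terms of $\xi$ and $h$. List the $r$-sets $e_1,e_2,\dots$, each $e$ appearing $X(e)$ times, and start with $Y=\emptyset$. At step $i$, choose an $f$-set $B_i\supset e_i$ uniformly at random subject to two requirements. Its $r$-subsets other than $e_i$ must lie in $H-Y$, and its $(r+1)$-subsets must lie in $R$ and in no earlier block. Add those $r$-subsets to $Y$. Stop if $\Delta(Y)>\beta v$.

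Before the process stops, each $r$-set lies in at most $\varepsilon v+1$ blocks. So the used $(r+1)$-sets form a hypergraph with $\Delta\le f(\varepsilon v+1)$. Choosing points one at a time and using typicality, we find at least $\xi'v^{f-r}$ choices for $B_i$, where $\xi'=(\xi^{2h}/2)^f/f!$.

Fix an $(r-1)$-set $S$. If $|S\setminus e_i|=s$, then $S\subset B_i$ with probability at most $v^{-s}/\xi'$, given the earlier steps. There are at most $\binom{r-1}sv^s\cdot\varepsilon v$ such indices $i$. So these bounds sum to at most $M=2^r\varepsilon v/\xi'$. By domination by independent trials and Chernoff's inequality, $S$ lies in more than $2M$ blocks with probability at most $e^{-M/3}$. With high probability this happens for no $S$. In that event $\Delta(Y)\le2fM\le\beta v$ for small $\varepsilon$, and the process completes.
\end{proof}

\begin{lemma}\label{layers}
For $\xi>0$ there is $\varepsilon>0$ such that the following holds for large $v$. Let $1\le N\le\varepsilon v$, let each of the pairs $(H_1,R),\dots,(H_N,R)$ be $\varepsilon$-typical with densities at least $\xi$, and let $X\ge0$ satisfy $\Delta(X)\le\varepsilon v$. If $g=X+H_1+\dots+H_N$ is $f$-divisible, then it has a realization in $R$.
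\end{lemma}

\begin{proof}
Take $\varepsilon'$ and $K$ from Lemma \ref{one}, put $\beta=\varepsilon'/(4h)$, and let $\varepsilon$ be small in terms of $\beta$ and $\xi$. We add blocks to an initially empty family $F$, keeping $\partial_{r+1}F\le R$. After stage $i$ we shall have
\[
\partial_rF+X_i=X+H_1+\dots+H_i,\qquad X_i\ge0,\qquad\Delta(X_i)\le\varepsilon v,
\]
starting from $X_0=X$. At all times $\partial_rF\le g\le2\varepsilon v$. So the unused part $R'=R-\partial_{r+1}F$ differs from $R$ by a hypergraph with $\Delta\le2f\varepsilon v$.

At stage $i$, apply Lemma \ref{greedy} to $(H_i,R')$ and $X_{i-1}$. This adds blocks realizing $X_{i-1}+Y$, where $Y\subseteq H_i$ and $\Delta(Y)\le\beta v$. If $i<N$, use Lemma \ref{one}(a) to choose $X_i\subseteq H_i-Y$ with $\Delta(X_i)\le K$ and $H_i-Y-X_i$ $f$-divisible. If $i=N$, then $H_N-Y=g-\partial_rF$ is already $f$-divisible, and we put $X_N=0$. In both cases $H_i-Y-X_i$ and the updated $R'$ form an $\varepsilon'$-typical pair, so Lemma \ref{one}(b) completes the stage. After stage $N$ we have $\partial_rF=g$.
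\end{proof}

We deduce three special cases, which hold for all $1\le r<f\le k$. They fix the constants $\varepsilon_0,\gamma,\eta,C_1$ for the rest of the article.

\begin{lemma}\label{flat}
There is $\varepsilon_0>0$ such that the following holds for large $v$. Let $R$ be $\varepsilon_0$-typical with density at least $1/2$. If $g$ is $f$-divisible and $(1-\varepsilon_0)N\le g\le N$ for an integer $1\le N\le\varepsilon_0v$, then $g$ has a realization in $R$.
\end{lemma}

\begin{proof}
Independently for each $r$-set $e$, put $e$ into $g(e)$ of the graphs $H_1,\dots,H_N$, chosen uniformly at random. By Chernoff's inequality, with high probability $\Delta(1-H_i)\le2\varepsilon_0v$ for all $i$. Then each pair $(H_i,R)$ is $4h\varepsilon_0$-typical with densities at least $1/2$. For small $\varepsilon_0$, Lemma \ref{layers} applies.
\end{proof}

\begin{lemma}\label{two}
There are $0<\gamma<\varepsilon_0/2$ and $\eta>0$ such that the following holds for large $v$. Let $G$ be an $\eta$-typical $r$-graph with density $p$. Let $d\ge0$ and $1\le a\le k$ be integers with $\gamma\le d+p\le\gamma v$. If $d+aG$ is $f$-divisible, then it has a realization.
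\end{lemma}

\begin{proof}
Let $\varepsilon_1$ be given by Lemma \ref{layers} for $\xi=1$, and put $\gamma_1=\varepsilon_1/(4k)$. Let $\varepsilon_2$ be given by that lemma for $\xi=\gamma_1$. Put $\gamma=\min\{\gamma_1,\varepsilon_2/2,\varepsilon_0/4\}$, and then take $\eta$ small. We apply Lemma \ref{layers} with $R$ complete.

If $d\ge1$ and $p<\gamma_1$, use $d$ complete graphs, $X=aG$ and $\xi=1$. If $d\ge1$ and $p\ge\gamma_1$, use $d$ complete graphs and $a$ copies of $G$, with $X=0$ and $\xi=\gamma_1$. If $d=0$, use $a$ copies of $G$, with $X=0$ and $\xi=\gamma$.
\end{proof}

\begin{lemma}\label{dense}
There is $C_1$ such that the following holds for large $v$ and $2\le j\le k$. Let $C_1/v\le\theta\le1-C_1/v$, and let $g$ be a $j$-divisible function on $(j-1)$-sets with $|g-\theta(v-j+1)|\le2k$. Then $g=\partial D$ for an $\eta$-typical $j$-graph $D$ with density $\theta$.
\end{lemma}

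\begin{proof}
First let $\theta\le1/2$. Put $\alpha=\min\{\varepsilon_0/2,\eta/(4h)\}$. Let $D_0$ contain each $j$-set independently with probability $p=\max\{0,\theta-\alpha\}$. By Chernoff's inequality, we may fix $D_0$ so that $D_0$ and $1-D_0$ are $o(1)$-typical with densities $p$ and $1-p$.

Put $g'=g-\partial D_0$. If $p>0$, then $g'=(\alpha+o(1))v$ everywhere. If $p=0$, then $g'=g$ is within $2k$ of a number between $C_1/2$ and $\alpha v$. For large $C_1$, Lemma \ref{flat} applies in both cases with $N=\max g'$ and $f=j$. It gives $D_1\subseteq1-D_0$ with $\partial D_1=g'$. Put $D=D_0+D_1$. Since $\Delta(D_1)\le2\alpha v$ and $|\theta-p|\le\alpha$, both $D$ and $1-D$ are $\eta$-typical, with densities $\theta$ and $1-\theta$.

If $\theta>1/2$, apply this to $v-j+1-g$ and take the complement.
\end{proof}

\section{Sparse corrections of divisibility}

Let $3\le j\le k-1$, and suppose that $q$ divides $m(v-j+1)$. The constant $m$ on $j$-sets may still fail to be a profile, because of the lower levels. A \emph{correction} of $m$ is a $j$-graph $D_0$ such that $m+D_0$ is a profile and $\partial D_0=qG_0$ for some $(j-1)$-graph $G_0$. The last requirement keeps level $j-1$ balanced, since that level of $m+D_0$ is $\mu_{j-1}+G_0$.

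We need a correction with $\Delta(G_0)$ bounded independently of $v$ and $m$. We first find a dense correction, and then place copies of it on the blocks of a suitable design.

\begin{lemma}\label{small}
There is $u_0$ such that $m$ has a correction on a $u$-set whenever $u\ge u_0$ and $q$ divides $m(u-j+1)$.
\end{lemma}

\begin{proof}
Put $\nu=m(u-j+1)/q$, and work with functions on the $(j-1)$-subsets of the $u$-set. By Lemma \ref{one}(a), there is a $(j-1)$-graph $L$ such that $\Delta(L)$ is bounded and $1-L$ is $k$-divisible. Choose $0\le s<k!$ with $\nu+1+s\equiv0\pmod{k!}$. By Lemma \ref{greedy} with $X=sL$, there is a $(j-1)$-graph $Y$ such that $sL+Y$ is $k$-divisible and $G=1-Y$ is $\eta$-typical with density $1$. All three terms on the right of
\[
\nu+G=(\nu+1)(1-L)+(\nu+1+s)L-(sL+Y)
\]
are $k$-divisible, so $\nu+G$ is a profile. By Lemma \ref{lift}, $qG=q(\nu+G)-m(u-j+1)$ is $j$-divisible. Lemma \ref{two} gives a $j$-graph $E$ with $\partial E=qG$, and $m+E$ is a profile by Lemma \ref{lift}.
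\end{proof}

Put $r=j-2$ and $M=(k!)^k$.

\begin{lemma}\label{master}
For large $v$ there are bounded integers $u\ge\max\{u_0,k\}$ and $N\ge1$, with $u\equiv v$ and $N\equiv1\pmod M$, for which there is an $r$-$(v,u,N)$ design in which any two blocks share at most $r$ points.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $M$, and let $\ell^a$ be its exact power in $M$. Note that $\ell^a>r$. If $v\equiv i_0\pmod{\ell^a}$ for some $0\le i_0<r$, require $u\equiv i_0+\ell^a\pmod{\ell^{a+1}}$. Otherwise require $u\equiv v\pmod{\ell^a}$. In both cases $u\equiv v\pmod{\ell^a}$, and for every $0\le i<r$ the power of $\ell$ in $u-i$ is at most that in $v-i$. By the Chinese remainder theorem, any $M^2$ consecutive integers include one that meets the requirements for all $\ell$. This gives a bounded $u$.

Let $Q$ be the largest divisor of $u(u-1)\cdots(u-r+1)$ coprime to $M$. Choose $1\le N\le MQ$ with $Q\mid N$ and $N\equiv1\pmod M$. Then
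\[
n_t=N\binom{v-t}{r-t}\Big/\binom{u-t}{r-t}=N\prod_{i=t}^{r-1}\frac{v-i}{u-i}
\]
is an integer for $0\le t\le r$. So the constant $N$ on $r$-sets is $u$-divisible. Apply Lemma \ref{layers} with $f=u$ and $N$ complete graphs. Only finitely many pairs $(u,N)$ occur, so the lower bound on $v$ depends only on $k$.
\end{proof}

\begin{construction}\label{corr}
There is a constant $K_0$ such that the following holds for large $v$. If $3\le j\le k-1$ and $q$ divides $m(v-j+1)$, then $m$ has a correction $D_0$ on $V$ with $\partial D_0=qG_0$ and $\Delta(G_0)\le K_0$.
\end{construction}

\begin{proof}
Take the design of Lemma \ref{master}. Since $u\equiv v\pmod q$, Lemma \ref{small} gives a correction $E$ on a $u$-set. Put a copy of $E$ on each block, and let $D_0$ be the union of these copies. No $(j-1)$-set lies in two blocks, so $\partial D_0=qG_0$ for a $(j-1)$-graph $G_0$ with $\Delta(G_0)\le Nu$. In particular, $m+D_0$ satisfies the divisibility condition at level $j-1$.

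Let $T$ be a $t$-set with $t\le r$, and put $c_t=\binom{k-t}{j-t}$. Each of the $n_t$ blocks through $T$ contributes $-m\binom{u-t}{j-t}$ modulo $c_t$ to $\partial_tD_0(T)$. Therefore, modulo $c_t$,
\begin{align*}
\partial_t(m+D_0)(T)&\equiv m\left(\binom{v-t}{j-t}-n_t\binom{u-t}{j-t}\right)\\
&=m\binom{v-t}{r-t}\cdot\frac{\binom{v-r}2-N\binom{u-r}2}{\binom{j-t}2}.
\end{align*}
The numerator is divisible by $k!$, because $u\equiv v$ and $N\equiv1$ modulo $2\cdot k!$. Also $c_t\binom{j-t}2$ divides $k!$. So the right side is a multiple of $c_t$, and $m+D_0$ is a profile.
\end{proof}

\section{Existence of well-balanced designs}

Put $C=4(K_0+1)/\varepsilon_0$. Call an integer $b$ \emph{admissible} if it does not satisfy (C1), does not satisfy (C2) with $j=2$ and width $1$, and does not satisfy (C2) with $j\ge3$ and width $C$. The negative of an admissible integer is admissible.

We construct a well-balanced profile one level at a time. When $\lambda_j$ is extremely close to an integer, the proof of Theorem \ref{nec} shows that level $j$ strongly restricts level $j-1$. In that case we return to a lower level and build the intervening levels together.

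\begin{lemma}\label{induction}
Let $v$ be large, let $b$ be admissible and let $1\le j\le k$. There is a well-balanced profile of height $j$ and size $b$ whose excess graph is $\eta$-typical with density $\lambda_j-\lfloor\lambda_j\rfloor$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, take any balanced function on $V$ with sum $kb$. Typicality for a $1$-graph concerns only its size, so it holds automatically.

Let $j\ge2$. If $\lambda_j$ is at distance at least $C_1/v$ from every integer, take a profile $\psi$ of height $j-1$ by induction and put $m=\lfloor\lambda_j\rfloor$. By Lemma \ref{lift}, the function $g=q\psi-m(v-j+1)$ is $j$-divisible, and it is within $k$ of $(\lambda_j-m)(v-j+1)$. Lemma \ref{dense} gives $D$, and $m+D$ is the required profile.

So assume that $|\lambda_j-m|<C_1/v$ for an integer $m$. In any well-balanced profile of height $j$ and size $b$, either the excess graph or its complement has $\Delta\le C_1+k$. Typicality is therefore automatic, and we need only construct a well-balanced profile. By negation we may assume that $\lambda_j\ge m$. Then $0\le\lambda_{j-1}-\mu_{j-1}<C_1$.

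Take $\psi$ of height $j-1$ by induction. Let $G$ be its excess graph, with density $p=\lambda_{j-1}-\lfloor\lambda_{j-1}\rfloor$. Define the integer $d=q(\lfloor\lambda_{j-1}\rfloor-\mu_{j-1})$. If $d<0$, then $\lfloor\lambda_{j-1}\rfloor<\mu_{j-1}\le\lambda_{j-1}$. Since $\mu_{j-1}$ is an integer when $j=k$, this gives $j<k$ and (C1). Hence $0\le d\le kC_1$.

\medskip
\emph{Case 1: $d+p\ge\gamma$.} The function $q\psi-m(v-j+1)=d+qG$ is $j$-divisible. Lemma \ref{two} with $f=j$ gives a $j$-graph $D$ with $\partial D=d+qG$, and we take $m+D$.

\medskip
In the remaining cases $d=0$. Thus $\mu_{j-1}$ is an integer and $\lambda_{j-1}-\mu_{j-1}=p<\gamma$.

\medskip
\emph{Case 2: all the $\mu_t$ are integers.} The constant $m$ is then a profile, and it suffices if $b=\mu_0$. Otherwise $b-\mu_0\ge1$. Let $r\le j-2$ be the largest index with $\lambda_r-\mu_r\ge\gamma$. Since $\lambda_{r+1}-\mu_{r+1}<\gamma$, equation \eqref{diff} gives $\lambda_r-\mu_r<\gamma v$.

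If $r=0$, then $k(b-\mu_0)<\gamma v$, and we let $F$ consist of $b-\mu_0$ disjoint $k$-sets. If $r\ge1$, take a profile $\chi$ of height $r$ and size $b$ by induction. The $k$-divisible function $\chi-\mu_r$ is the sum of the constant $\lfloor\lambda_r\rfloor-\mu_r$ and the typical excess graph of $\chi$. So Lemma \ref{two} with $f=k$ gives a realization $F$ of $\chi-\mu_r$.

The profile $m+\partial_jF$ has size $b$, and its level $t$ is $\mu_t+\partial_tF$. For $1\le t\le r$ this is $\chi_t$, and for $t>r$ its values lie in $\{\mu_t,\mu_t+1\}$. So the profile is well-balanced.

\medskip
\emph{Case 3: some $\mu_t$ is not an integer.} Then $j\le k-1$.

Suppose first that $j=2$. Put $n=kb-\mu_1v=k(b-\mu_0)$. Then $n=pv<v$, and $n\ge k$ by admissibility. Also $(k-1)n=k(k-1)b-mv(v-1)$ is even. So there is a $(k-1)$-regular graph $D$ on $n$ of the points, and $m+D$ is a well-balanced profile of size $b$.

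Now let $j\ge3$ and $r=j-2$. Take $D_0$ and $G_0$ from Construction \ref{corr}, and a profile $\chi$ of height $r$ and size $b$ by induction. Level $r$ of the profile $m+D_0$ is $\mu_r+\partial G_0/(q+1)$. Hence
\[
g=\chi-\mu_r-\partial G_0/(q+1)
\]
is $k$-divisible, and all its values are within $K_0+1$ of $\lambda_r-\mu_r$. By admissibility and \eqref{diff}, we have $C\le\lambda_r-\mu_r<\gamma v$. By the choice of $C$, Lemma \ref{flat} applies with $f=k$, $N=\max g$ and $R=1-G_0$. Let $F$ be the resulting realization, and put
\[
\varphi=m+D_0+\partial_jF.
\]
This is a profile with $\varphi_r=\chi$ and $\varphi_{j-1}=\mu_{j-1}+G_0+\partial_{j-1}F$. As $\partial_{j-1}F\le1-G_0$, level $j-1$ is balanced. Every $(j-1)$-subset of an edge of $D_0$ lies in $G_0$, so no edge of $D_0$ lies in a block of $F$. Thus $D_0+\partial_jF$ takes values in $\{0,1\}$, and level $j$ is balanced too.
\end{proof}

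Taking $j=k$ gives the main result of this section.

\begin{theorem}\label{suff}
If $v$ is large and $b\ge0$ is admissible, then a WBD$(v,k;b)$ exists.
\end{theorem}

\section{Nearly well-balanced designs}

In this section we construct placements for every $b$, including the values excluded by Theorem \ref{nec}. A function on $j$-sets is \emph{nearly constant with value $m$} if it equals $m+D^+-D^-$ for $j$-graphs $D^+,D^-$ with $\Delta(D^\pm)=O(1)$. Its values then lie in $\{m-1,m,m+1\}$, and all but $O(v^{j-1})$ of them equal $m$. For $k=3$ and $j=2$, the graphs $D^\pm$ play the role of the defect graphs of \cite{LZ}.

We extend the notation $S_j=\sum_T\varphi_j(T)^2$ to profiles. The first lemma shows that $S_1$ and $S_2$ can be minimized together.

\begin{lemma}\label{pairs}
Let $v$ be large and $|\lambda_2-m|<C_1/v$. Among all profiles of height $2$ and size $b$, the minimum of $S_2$ is attained by one that is nearly constant with value $m$ and has level $1$ balanced.
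\end{lemma}

\begin{proof}
Among the profiles minimizing $S_2$, choose $\varphi$ with $S_1$ least. Suppose that $\varphi_1(x)\ge\varphi_1(y)+2$. Then $\sum_{z\ne x,y}(\varphi(xz)-\varphi(yz))\ge2(k-1)$. So $k-1$ times in succession we can find $z$ with $\varphi(xz)>\varphi(yz)$ and move one unit from $xz$ to $yz$. No move increases $S_2$, and the result is a profile with smaller $S_1$. Hence $\varphi_1$ is balanced.

Put $\sigma=\partial(\varphi-m)$, so that $|\sigma|\le C_1+k$. The function $\varphi-m$ minimizes $\sum w^2$ among all functions $w$ on pairs with $\partial w=\sigma$. For any other minimizer $w$, the profile $m+w$ has the same level $1$ and the same $S_2$ as $\varphi$.

We bound this minimum by a greedy construction, starting from $w=0$. While there is a pair $xy$ with $w(xy)=0$ such that $\sigma-\partial w$ is positive at both ends, set $w(xy)=1$. Do the same with the opposite sign. At the end, the points where $\sigma-\partial w$ has a given sign form a clique in a graph of bounded degree. So $\sum|\sigma-\partial w|$ is bounded, and it is even. Pair off these remaining units, and join each pair by a trail of two or three unused pairs with alternating signs. This shows that the minimum is at most $\frac12\sum|\sigma|+O(1)$.

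For any minimizer $w$, put $a(x)=\sum_y|w(xy)|$. Then $a(x)\ge|\sigma(x)|$ for every $x$, while $\sum a(x)\le2\sum w^2\le\sum|\sigma|+O(1)$. Hence every $a(x)$ is bounded.

If $|w(xy)|\ge2$, let $s$ be the sign of $w(xy)$, and choose a path $x,z,z',y$ on whose edges $w$ vanishes. Subtract $s$ from $w(xy)$, and give the edges of the path the values $s,-s,s$. This preserves $\partial w$ and does not increase $\sum w^2$. Repeating the step gives a minimizer with values in $\{-1,0,1\}$.
\end{proof}

\begin{theorem}\label{near}
Let $v$ be large and $0\le b\le\frac12\binom vk$. There is a placement of $b$ distinct blocks with the following properties.

(i) It minimizes both $S_1$ and $S_2$ among all profiles of height $k$ and size $b$.

(ii) For each $j$, either it is $j$-balanced, or $2\le j\le k-1$, $|\lambda_j-m|<C_1/v$ for a positive integer $m$, and level $j$ is nearly constant with value $m$.
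\end{theorem}

\begin{proof}
We may assume $b\ge1$. Let $r$ be the largest index with $\lambda_r\ge\gamma$. If $r=0$, take $b$ disjoint blocks. Otherwise we build the levels $\varphi_1,\dots,\varphi_r$ in turn, each within $2$ of its average, starting from a balanced $\varphi_1$.

Let $2\le j\le r$. If $\lambda_j$ is at distance at least $C_1/v$ from every integer, Lemmas \ref{lift} and \ref{dense} give a balanced $\varphi_j$ with typical excess graph. Otherwise $|\lambda_j-m|<C_1/v$ for an integer $m$. Here $m\ge1$ since $\lambda_j\ge\gamma$, and $j<k$ since $\lambda_k\le1/2$.

If $j=2$, take both $\varphi_1$ and $\varphi_2$ from Lemma \ref{pairs}. If $j\ge3$, the $j$-divisible function $g=q\varphi_{j-1}-m(v-j+1)$ satisfies $|g|\le C_1+2k$. Let $N$ be a sufficiently large constant multiple of $k!$. Two applications of Lemma \ref{flat} give $j$-graphs with $\partial D^-=N$ and $\partial D^+=N+g$. Put $\varphi_j=m+D^+-D^-$.

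If $r=k$, then $\varphi_k$ takes values in $\{0,1\}$ and is the required placement. If $r<k$, then $\lambda_r<\gamma v$, and we realize $\varphi_r$ with $f=k$. When $\varphi_r$ is balanced with typical excess graph, use Lemma \ref{two}. When $\varphi_r=m+D^+-D^-$, use Lemma \ref{layers} with $\xi=1$, $X=D^+$, the graph $1-D^-$ and $m-1$ complete graphs. This is allowed because $m\le\gamma v+1\le\varepsilon_1v$, with $\varepsilon_1$ as in the proof of Lemma \ref{two}. All levels above $r$ take values in $\{0,1\}$, so they are balanced.

This proves (ii). For (i), level $1$ is balanced, and level $2$ is either balanced or given by Lemma \ref{pairs}.
\end{proof}

\section{Conclusion}

We now collect the main results and describe what remains open.

\begin{theorem}\label{main}
For every $k\ge3$ there are constants $C$ and $v_0$ such that the following hold for all $v\ge v_0$ and $b\ge0$.

(i) If $b$ satisfies (C1), or (C2) with width $1$, then no WBD$(v,k;b)$ exists.

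(ii) Otherwise a WBD$(v,k;b)$ exists, except possibly when $b$ satisfies (C2) with $j\ge3$ and width $C$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{nec} and \ref{suff}.
\end{proof}

Adding or removing a copy of every $k$-set shows that existence is periodic in $b$ with period $\binom vk$. The proportions below refer to one period.

\begin{corollary}\label{count}
Let $v$ be large.

(i) Theorem \ref{main} decides existence for all but a proportion $O(v^{-2})$ of the values of $b$. The proportion for which no WBD$(v,k;b)$ exists is
\[
\frac1v\sum_{q=2}^{k-1}\bigl(q-\gcd(q,v-k)\bigr)+O(v^{-2}).
\]

(ii) A WBD$(v,k;b)$ exists for every $b$ if and only if $v$ satisfies the divisibility conditions for a Steiner system $S(j,k,v)$ for each $2\le j\le k-1$.
\end{corollary}

\begin{proof}
For a given $j$, one period contains $\binom{v-j}{k-j}$ values of $m$. Each interval of (C2) contains $O(v^{j-2})$ integers, so together these intervals contain $O(v^{k-2})$ values of $b$.

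Since $v-j+1=v-k+q$, the number $\mu_{j-1}$ is nonintegral for a proportion $1-\gcd(q,v-k)/q+O(1/v)$ of the values of $m$. The corresponding interval of (C1) has length $\binom v{j-1}/\binom k{j-1}$. This is $q/(v-j+1)$ times the distance between consecutive values of $\mu_0$. So level $j$ contributes $(q-\gcd(q,v-k))/v+O(v^{-2})$.

An interval of (C1) at level $j$ meets $O(v^{j-1-i})$ such intervals at a level $i<j$, each of length $O(v^{i-1})$. Hence the overlaps also contribute only $O(v^{-2})$. This proves (i).

If the conditions in (ii) hold, then every $\mu_t(j,m)$ is an integer, so every $b$ is admissible. If they fail for some $j$, then $m=1$ gives an interval of (C1), or of (C2) with width $1$. This interval has length greater than $1$ and contains a positive integer $b$.
\end{proof}

For the last theorem, write $b=a\binom vk\pm b'$ with integers $a\ge0$ and $0\le b'\le\frac12\binom vk$. Put $\lambda'_j=b'\binom kj/\binom vj$.

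\begin{theorem}\label{optimal}
Let $k\ge3$ be fixed and let $v$ be large.

(i) An optimal data placement exists for every admissible $b\ge0$, and hence for all but a proportion $O(v^{-1})$ of the values of $b$.

(ii) An optimal data placement also exists whenever each of $\lambda'_3,\dots,\lambda'_{k-1}$ is at distance at least $C_1/v$ from every positive integer. This includes all $b$ when $k=3$, and all $b\le(1-C_1/v)\binom v3/\binom k3$ when $k\ge4$.

(iii) For every $b$ there is a placement in which, for each $j$, the degrees of the $j$-subsets differ by at most two, and whose variance is at most $1+O(v^{-1})$ times the minimum, uniformly in $b$ and $\delta$.
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{suff}, the proof of Corollary \ref{count} and \eqref{var}.

Take the placement $F$ of Theorem \ref{near} for $b'$, and put $\varphi=a\pm F$. This is a nonnegative profile of height $k$ and size $b$. The map $F\mapsto a\pm F$ is a bijection between the profiles of sizes $b'$ and $b$. It changes each $S_j$ by a constant, and it preserves balanced and nearly constant levels. Under the hypothesis of (ii), the placement $\varphi$ therefore minimizes every $S_j$, so it is optimal.

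In general, suppose that $\varphi_j$ is not balanced. Then it is nearly constant with some value $m$, and it takes both values $m-1$ and $m+1$. Hence $m\ge1$ and $\lambda_j\ge1/2$. For all placements of size $b$, the sum $S_j$ differs from $\sum_T(\varphi_j(T)-m)^2$ by the same constant. So the value of $S_j$ for our placement exceeds the minimum by $O(v^{j-1})$. The minimum is at least $\lambda_j^2\binom vj\ge\frac14\binom vj$. Now (iii) follows from \eqref{var}.
\end{proof}

The variance is only one of the quantities that a WBD minimizes. The same holds for every energy $\sum_{B,B'}\sum_jc_j\binom{|B\cap B'|}j=\sum_jc_jS_j$ with $c_j\ge0$. Thus, for fixed weight and large length, almost every size admits a constant-weight code that is universally optimal, in the sense studied for Hamming space by Cohn and Zhao \cite{CZ}.

Three questions are not settled here. We do not give an explicit value of $v_0$. We do not decide exact optimality for the values of $b$ outside Theorem \ref{optimal}(i) and (ii). Finally, we do not determine the exact extent of the intervals of (C2) for $j\ge3$.

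In the last question, width $1$ is not always enough. Let $k=4$, $v\equiv9\pmod{12}$ and $b=v\bigl((v-1)(v-2)+4\bigr)/12$. For large $v$, this $b$ satisfies neither (C1) nor (C2) with width $1$. For $j=3$ and $m=2$, the average $\lambda_1$ is an integer and $\lambda_1-\mu_1=4/3$. In a WBD, every graph $L_T$ of Section 2 would be a $4$-cycle by \eqref{order}. The triples of $D$ would then form vertex-disjoint octahedra covering $V$, which is impossible for odd $v$. So the remaining values of $b$ depend on which finite hypergraphs with prescribed small links exist.

\begin{thebibliography}{99}
\bibitem{BJMY} J.-C. Bermond, A. Jean-Marie, D. Mazauric, and J. Yu, Well-balanced designs for data placement, J. Combin. Des. 24 (2016) 55--76.
\bibitem{CCLW} Y. M. Chee, C. J. Colbourn, A. C. H. Ling, and R. M. Wilson, Covering and packing for pairs, J. Combin. Theory Ser. A 120 (2013) 1440--1449.
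\bibitem{CZ} H. Cohn and Y. Zhao, Energy-minimizing error-correcting codes, IEEE Trans. Inform. Theory 60 (2014) 7442--7450.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$, Mem. Amer. Math. Soc. 284 (2023), no. 1406; arXiv:1611.06827v3.
\bibitem{JPF} R. Javadi, E. Poorhadi, and F. Fallah, On the packing for triples, arXiv:1905.10807.
\bibitem{JM} A. Jean-Marie, X. Roche, V. Boudet, and A.-E. Baert, Combinatorial designs and availability, Research Report RR-7119, INRIA (2009).
\bibitem{K1} P. Keevash, The existence of designs, arXiv:1401.3665.
\bibitem{K2} P. Keevash, The existence of designs II, arXiv:1802.05900.
\bibitem{LZ} R. Liu and J. Zhou, Optimal data placements for triple replication, arXiv:2109.14140.
\bibitem{WGC} H. Wei, G. Ge, and C. J. Colbourn, The existence of well-balanced triple systems, J. Combin. Des. 24 (2016) 77--100.
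\end{thebibliography}

\end{document}
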